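\documentclass[pra,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Exact Critical Frequency and Order of Vortex Entry in Weakly Coupled Lee-Huang-Yang Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground states of a rotating quasi-two-dimensional condensate with the Lee-Huang-Yang (LHY) nonlinearity are studied rigorously at small but finite coupling. The first critical frequency is proved to be exactly one half of the quadrupole Bogoliubov frequency. At this point the vortex-free state deforms continuously into a state of even parity, whose vortices occur in opposite pairs. The single central vortex appears only at faster rotation, and it is the unique ground state in an explicit frequency window. Both statements hold for the pure LHY superfluid, for an imperfect cancellation of the mean-field terms, and with repulsive contact and dipolar terms comparable to the LHY one. They rest on two sharp lower bounds for the LHY energy in the lowest Landau level.
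\end{abstract}
\maketitle

\section{Introduction}

Quantum fluctuations add to the mean-field (MF) energy of a Bose-Einstein condensate a term proportional to the power $5/2$ of the density \cite{LHY}. This Lee-Huang-Yang (LHY) term stabilizes quantum droplets \cite{Petrov}. When the MF interactions cancel, it is the only nonlinearity left in the Gross-Pitaevskii (GP) equation. The resulting LHY superfluid was predicted \cite{Jorgensen} and then observed \cite{Skov} in binary mixtures.

For the cubic MF nonlinearity, the response to rotation is well understood. At weak coupling, the sequence of vortex states was computed in the lowest Landau level (LLL) \cite{Butts,KMP}. Up to the first vortex, the interaction energy is linear in the angular momentum \cite{BP,Smith,Hussein,Lewin}. Extending Ref.~\cite{GGT}, Schwinte \cite{Schwinte} proved that the LLL ground state passes directly from the Gaussian to the central vortex. The vortex then persists in a frequency interval whose length was not estimated. At strong coupling, the critical frequency is known asymptotically \cite{IM}. Elementary excitations supply the Landau-type threshold $\min_n\omega_n/n$ \cite{DS}, and a quadrupole bifurcation occurs in the hydrodynamic limit \cite{Recati}. Such local criteria only bound the critical frequency from above, since a distant state may reach a lower energy first.

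With the LHY term, rotating states have been explored mainly by simulations \cite{Tengstrand,Ale}. Sabari, Radha, Tomio, and Malomed \cite{Sabari} considered a dipolar LHY superfluid at one value of the coupling, $\eta=200$. They reported a single-vortex critical frequency $0.6401$, a single-vortex window narrower than $0.001$, and wide windows for two and four vortices. They asked how this preference for even numbers is related to the nonlinearity. An analytical treatment faces two obstacles. The LHY energy is not the expectation value of a few-body operator, so the methods of Refs.~\cite{BP,Smith,Hussein,Lewin,Schwinte} do not apply to it directly. Moreover, the sharp $L^p$ inequalities of the LLL \cite{Carlen,FNT} bound it from above, whereas a ground-state proof needs lower bounds.

The objective of this paper is to obtain these lower bounds, and to deduce from them exact statements on the global minimizers of the full GP energy, for a whole interval of small couplings. The LHY term turns out to change the order of vortex entry: an even state comes first, and the single vortex later. To our knowledge, neither this sequence nor the two inequalities behind it has been established before.

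Section II introduces the model and its LLL form. Section III states and proves the results, and compares them with Ref.~\cite{Sabari}. Section IV contains the conclusions. A table of coefficients is given in the Appendix.

\section{The rotating GP system with MF and LHY terms}

In oscillator units, the energy per particle at rotation frequency $|\Omega|<1$ is
\begin{equation}\label{E}
E=\int\Big[\frac{|\nabla\psi|^2+r^2|\psi|^2}{2}-\Omega\,\bar\psi L_z\psi+\frac25\eta|\psi|^5\Big]d^2r
+\frac\eta2\iint W(\mathbf r-\mathbf r')|\psi(\mathbf r)|^2|\psi(\mathbf r')|^2d^2r\,d^2r',
\end{equation}
with $\int|\psi|^2d^2r=1$. A ground state is a global minimizer of $E$. Uniqueness is always meant up to a constant phase.

\subsection{The contact and dipolar interactions}

The Fourier transform $\hat W$ is assumed real, radial, and bounded. The model of Ref.~\cite{Sabari}, with aspect ratio $\lambda$, corresponds to $\eta\hat W(k)=g+g_{dd}\,h(k/\sqrt{2\lambda})$, where
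\[
h(\xi)=2-3\sqrt\pi\,\xi e^{\xi^2}\mathrm{erfc}\,\xi=-1+\frac{6}{\sqrt\pi}\int_0^\infty\frac{t^2e^{-t^2}}{t^2+\xi^2}\,dt .
\]
We fix a reference kernel of the form
\begin{equation}\label{W0}
\hat W_0(k)=\int_{[0,\infty)}e^{-tk^2}d\mu(t),
\end{equation}
with $\mu$ a finite nonnegative measure, and put $\delta=\sup|\hat W-\hat W_0|$. The pure LHY superfluid is $W=W_0=0$. Taking $W_0=0$ and $\delta$ small allows a residual MF interaction of either sign. By the integral representation of $h$, the form \eqref{W0} also covers all fixed ratios $g/\eta\ge g_{dd}/\eta\ge0$.

\subsection{The lowest Landau level}

Set $u=\sqrt\pi\,\psi$, $z=x+iy$, and $dS=d^2r/\pi$. The LHY energy equals $\epsilon G(u)$, where
\[
\epsilon=\frac{4\eta}{25\pi^{3/2}},\qquad G(u)=\frac52\int|u|^5dS .
\]
We write the MF energy as $\epsilon\,\mathcal U(u)$. The LLL is spanned by $\varphi_n=z^ne^{-|z|^2/2}/\sqrt{n!}$, with lowering operator $a\varphi_n=\sqrt n\,\varphi_{n-1}$. For a normalized state $u=\sum c_n\varphi_n$, define
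\[
x_n=|c_n|^2,\qquad L=\sum nx_n,\qquad \Lambda=L-|\langle u,au\rangle|^2 .
\]
Only states with $L<\infty$ are considered. Magnetic translations displace the density $Q=|u|^2$ and leave $\Lambda$ unchanged. Note that
\[
G(\varphi_0)=1,\qquad G(\varphi_1)=\gamma\equiv\tfrac{3}{10}\sqrt{2\pi/5}=0.33629\ldots
\]

On two-particle states we use the commuting operators
\[
M=a_1^\dagger a_1+a_2^\dagger a_2,\qquad J=a_1^\dagger a_2+a_2^\dagger a_1,\qquad \ell=(M-J)/2 .
\]
On symmetric states, the relative angular momentum $\ell$ takes even values between $0$ and $M$. Let $V_\ell$ be its probability distribution in $u\otimes u$. Then
\begin{equation}\label{V}
\sum V_\ell=1,\qquad \sum\ell V_\ell=\Lambda,\qquad V_0=2\int Q^2dS,\qquad \mathcal U=\sum U_\ell V_\ell .
\end{equation}
The pseudopotentials are given in terms of Laguerre polynomials by
\[
\epsilon U_\ell=\frac{\eta}{4\pi}\int_0^\infty\hat W(\sqrt{2t})\,\mathrm L_\ell(t)e^{-t}dt .
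\]

Finally, we measure the rotation frequency by the detuning $\kappa$, which decreases as $\Omega$ grows:
\begin{equation}\label{kappa}
\Omega=1-\epsilon\tilde\kappa,\qquad \tilde\kappa=\kappa+\tfrac12(U_0-U_2).
\end{equation}
The oscillator Hamiltonian is $1+n_++n_-$, with $L_z=n_+-n_-$, and the LLL is the subspace $n_-=0$. Hence $E=1+\epsilon F$, where
\begin{equation}\label{F}
F(u)=\langle u,\mathcal Au\rangle+G(u)+\mathcal U(u),\qquad \mathcal A=\frac2\epsilon n_-+\tilde\kappa L_z .
\end{equation}

\section{Analytical results and discussion}

Let $\psi_0$ be the non-rotating ground state. Let $\omega_Q$ be its lowest positive Bogoliubov frequency among the modes with angular dependence $e^{\pm2i\theta}$. The main result concerns the full energy \eqref{E}, with no LLL approximation.

\begin{theorem}
For each $W_0$ of the form \eqref{W0} there are $\eta_0,\delta_0,\kappa_0>0$ such that the following holds for $0<\eta<\eta_0$ and $\delta<\delta_0$.

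(a) The state $\psi_0$ is radial and positive. It is the unique ground state for $|\Omega|\le\Omega_c$, and it is not a ground state for $\Omega_c<\Omega<1$, where
\begin{equation}\label{Oc}
\Omega_c=\frac{\omega_Q}{2}=1-\frac\epsilon2(U_0-U_2)-\frac{3\eta}{25\pi^{3/2}}+O(\eta^2).
\end{equation}

(b) For $\Omega_c<\Omega<\Omega_c+\kappa_0\epsilon$, the ground state is unique up to rotations, and it tends to $\psi_0$ as $\Omega\to\Omega_c$. It is not axisymmetric, satisfies $\psi(-\mathbf r)=\psi(\mathbf r)$, and is nonzero at the center. Its vortices therefore occur in opposite pairs. For each fixed $\kappa\in(3/4-\kappa_0,3/4)$, at least one pair is present once $\eta$ and $\delta$ are small enough.

(c) For $0.253\le\kappa\le0.315$, the unique ground state is a central vortex $f_1(r)e^{i\theta}$, with $f_1>0$ for $r>0$.
\end{theorem}

Subsection A recalls the MF problem. Subsections B and C prove the two LLL inequalities, and subsection D derives the Theorem from them.

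\subsection{The MF energy in the absence of the LHY term}

By Eq.~\eqref{V}, the restriction of $F$ to the LLL is
\begin{equation}\label{F0}
F_0=G+\kappa L+U_0+X,\qquad
X=\sum_{\ell\ge4}\Big[U_\ell-U_0+\frac\ell2(U_0-U_2)\Big]V_\ell+\frac{U_0-U_2}{2}|\langle u,au\rangle|^2 .
\end{equation}
The quantity $X$ vanishes at $\varphi_0$ and at $\varphi_1$. The kernel $e^{-tk^2}$ has $U_\ell\propto[2t/(1+2t)]^\ell$. Hence, for $W=W_0$, the sequence $U_\ell$ is nonincreasing and convex, and $X\ge0$. Similarly, since $\ell$ is even, Eq.~\eqref{V} gives
\begin{equation}\label{cubic}
V_0\ge1-\Lambda/2 .
\end{equation}
These facts are known \cite{BP,Smith,Hussein,Lewin,Schwinte}. They show that, without $G$, the Gaussian and the central vortex are simultaneous minimizers at $\kappa=0$. They also show that if $\varphi_0$ or $\varphi_1$ is the unique minimizer of $G+\kappa L$, then it is the unique minimizer of $F_0$ for $W=W_0$.

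\subsection{The vortex-free state of the pure-LHY superfluid}

Expanding $G+\kappa L$ about $\varphi_0$ gives the second-order terms
\begin{equation}\label{H0}
\sum_{n\ge1}\Big[n\kappa-\frac52+\Big(\frac25\Big)^{n-2}\Big]x_n .
\end{equation}
The mode $n=2$ softens at $\kappa=3/4$, and the mode $n=3$ at $\kappa=7/10$. The energies of $\varphi_0$ and $\varphi_1$ cross only at $\kappa=1-\gamma\approx0.664$. For the cubic nonlinearity these three thresholds coincide. The next result shows that no state at all precedes the quadrupole instability.

\begin{proposition}\label{P1}
Every normalized LLL state satisfies $G\ge1-\frac34L$, with equality only for $\varphi_0$. The constant $3/4$ is optimal.
\end{proposition}

\begin{proof}
Optimality follows from Eq.~\eqref{H0}. Put
\[
T=\max Q\le1,\qquad \tau=1-T,\qquad D=G-1+\tfrac34\Lambda .
\]
If $\tau=0$, then $u$ is a translate of $\varphi_0$, so $G=1$, and $L>0$ unless $u=\varphi_0$. Since $L\ge\Lambda$, it remains to show that $D>0$ when $\tau>0$.

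\emph{A level-set bound.} Nicola and Tilli \cite[Sec.~3]{NT} proved that the $dS$-measure $S(t)$ of $\{Q>t\}$ is locally absolutely continuous on $(0,T]$, with $-S'(t)\ge1/t$ almost everywhere. Thus, for $H\ge0$ on $[0,T]$ and $T'\le T$,
\[
\int H(Q)\,dS\ge\int_0^{T'}H(t)\frac{dt}{t}.
\]
The choice $H=t(T-t)$, $T'=T$, together with Eq.~\eqref{cubic}, gives
\begin{equation}\label{tau}
\tau^2\le1-V_0\le\Lambda/2 .
\end{equation}
For any $\sigma\ge0$, the function $H=t\,(t^{3/2}-\frac32\sigma t+\frac12\sigma^3)$ is nonnegative by the convexity of $t^{3/2}$. With Eq.~\eqref{cubic}, it gives
\begin{equation}\label{level}
G\ge T'^{\,5/2}+\frac{15}{8}\sigma\Big(1-\frac\Lambda2-T'^{\,2}\Big)-\frac54\sigma^3(1-T').
\end{equation}

\emph{The range $\Lambda\ge50/81$.} The case $\Lambda\ge2$ is trivial. Otherwise write $\Lambda=2(1-\sigma^2)^2$, with $0<\sigma\le2/3$. By Eq.~\eqref{tau} we may take $T'=\sigma^2$ in Eq.~\eqref{level}. This yields $G\ge\frac52\sigma^3-\frac32\sigma^5$, that is,
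\[
D\ge\tfrac12(1-\sigma)^2(1+2\sigma-3\sigma^2-3\sigma^3).
\]
The cubic factor is concave and is positive at $\sigma=0$ and $\sigma=2/3$. Hence $D>0$.

\emph{The range $\Lambda<50/81$.} Now Eq.~\eqref{tau} gives $T>4/9$. Translate the maximum of $Q$ to the origin, so that $x_0=T$ and $c_1=0$. The Cauchy-Schwarz inequality gives $|\langle u,au\rangle|^2\le\tau\sum_{n\ge3}nx_n$, and so
\[
\Lambda\ge2x_2+T\sum_{n\ge3}nx_n .
\]
For $4/9<T\le2/3$ this would imply $\Lambda\ge3T\tau\ge2/3$, a contradiction. Therefore $T>2/3$, and
\begin{equation}\label{Delta}
\Delta\equiv\Lambda-2\tau\ge(3T-2)\,Y\ge0,\qquad Y\equiv x_3+\frac53\sum_{n\ge4}x_n .
\end{equation}

We need a second bound on $G$ that is sharp for quadrupole deformations. Write $u=c_0f(z)e^{-|z|^2/2}$, where $f=1+b_2z^2+b_3z^3+\cdots$ and $b_n=c_n/(c_0\sqrt{n!})$. The function $f_*=f'/z$ is entire. Both $|f|^5$ and $|f|^3|f_*|^2$ are $C^2$, and
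\[
\tfrac14\nabla^2|f|^5=\tfrac{25}{4}|z|^2|f|^3|f_*|^2,\qquad
\tfrac14\nabla^2\big(|f|^3|f_*|^2\big)=|f|\,\big|\tfrac32f'f_*+ff_*'\big|^2 .
\]
The last expression is the modulus of an entire function. Its mean over $|z|=r$ is therefore at least its value at the origin, $9|b_3|^2$. Integrating the radial Laplacian, the mean of $|f|^3|f_*|^2$ is at least $4|b_2|^2+9|b_3|^2r^2$. Integrating once more, the mean of $|f|^5$ is at least $1+\frac{25}{4}(|b_2|^2r^4+|b_3|^2r^6)$. The Gaussian integral over $r$ then gives, with $\rho=\sqrt T$,
\begin{equation}\label{jet}
G\ge\rho^3\big(T+x_2+\tfrac25x_3\big)=\rho^3\big(1-\tfrac35Y\big).
\end{equation}

By Taylor's formula, $\rho^3-1+\frac32\tau\ge\frac38\tau^2$. Hence Eq.~\eqref{jet}, and Eq.~\eqref{level} with $T'=T$ and $\sigma=2\rho/3$, give respectively
\[
D\ge\tfrac38\tau^2+\tfrac34\Delta-\tfrac35\rho^3Y,\qquad
D\ge\tfrac38\tau^2-\tfrac{13}{108}\tau\rho^3+\big(\tfrac34-\tfrac58\rho\big)\Delta .
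\]
Average these with weights $1-\nu=C(3T-2)$ and $\nu$, where $0<C\le1$. By Eq.~\eqref{Delta},
\begin{equation}\label{comb}
D\ge\Big[\tfrac38\tau^2-\tfrac{13}{108}\nu\tau\rho^3\Big]+\Big[\tfrac34-\tfrac58\nu\rho-\tfrac35C\rho^3\Big]\Delta .
\end{equation}

If $T\ge5/6$, take $C=1$, so that $\nu=3\tau$. The first bracket is at least $(\frac38-\frac{13}{36})\tau^2>0$. The second equals $\frac34-\rho(\frac{15}{8}-\frac{51}{40}T)$. It increases for $T>25/51$ and exceeds $0.008$ at $T=5/6$.

If $2/3<T<5/6$, take $C=2/3$, so that $\nu=\frac13+2\tau\le4\tau$. The first bracket is positive because $\frac{13}{27}(5/6)^{3/2}<0.367<\frac38$. The second equals $\frac34-\rho(\frac{35}{24}-\frac{17}{20}T)$. It increases for $T>0.58$ and exceeds $0.02$ at $T=2/3$.

In both cases $D>0$.
\end{proof}

\subsection{The single vortex in the pure-LHY superfluid}

\begin{proposition}\label{P2}
For $\frac34\gamma\le\kappa\le\frac{15}{16}\gamma$, every normalized LLL state satisfies $G+\kappa L\ge\gamma+\kappa$, with equality only for $\varphi_1$.
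\end{proposition}

\begin{proof}
Put $m=\kappa/\gamma$. The claim is affine in $m$, so it suffices to treat $m=3/4$ and $m=15/16$.

The convexity of $t^{3/2}$ gives the pointwise bound
\[
Q^{5/2}\ge\tfrac32Q^2|\varphi_1|-\tfrac12Q|\varphi_1|^3 .
\]
Let $P$ be the projector on $\ell=0$, and let brackets denote expectations in $u\otimes u$. We have $u(z)^2=\sum_M\beta_M\varphi_M(\sqrt2z)$, where $|\beta_M|^2$ is the weight of $u\otimes u$ on the state with $\ell=0$ and total angular momentum $M$. Integrating the pointwise bound thus gives
\begin{equation}\label{tangent}
\frac G\gamma\ge3\langle d_MP\rangle-\frac12\sum e_nx_n ,
\end{equation}
where the radial Gamma integrals are determined by
\[
d_2=e_1=1,\qquad \frac{d_{M+1}}{d_M}=\frac{4M+6}{5M+5},\qquad \frac{e_{n+1}}{e_n}=\frac{2n+5}{5n+5}.
\]
In particular, $d_0=5/6$ and $d_1=e_0=1$.

Choose $(s,A)=(7/10,1/6)$ for $m=3/4$, and $(s,A)=(3/4,3/25)$ for $m=15/16$. We claim that, on symmetric states with $M\ge2$,
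\begin{equation}\label{op}
d_MP\ge s^{M-2}(2-\ell)\Big[\frac12+A(M-\ell-2)\Big].
\end{equation}
For $\ell\ge2$ the right side is nonpositive, since $A\le1/4$. For $\ell=0$ the claim reads $d_M\ge s^{M-2}[1+2A(M-2)]$, which is an equality at $M=2$. Comparing successive ratios reduces it to $M\ge2$ for the first choice, and to $6M^2-23M+27\ge0$ for the second. Both conditions hold.

Substitute $\ell=(M-J)/2$ in Eq.~\eqref{op}, and use
\[
J^2=2a_1^\dagger a_1a_2^\dagger a_2+M+J_2,\qquad J_2=a_1^{\dagger2}a_2^2+a_2^{\dagger2}a_1^2 .
\]
In the sector $M=1$ we have $J=1$, so there $d_1P=1-\frac1{4s}+\frac J{4s}$. Summing over all sectors,
\[
\langle d_MP\rangle\ge\sum_{j,k}K_{jk}x_jx_k+\frac14\langle s^{M-2}J\rangle+\frac A4\langle s^{M-2}J_2\rangle .
\]
Here $K_{00}=5/6$, $K_{01}=K_{10}=1-1/(4s)$, and
\begin{equation}\label{K}
K_{jk}=s^{M-2}\Big[1-\frac M4+\frac A4(9M-16-j^2-k^2)\Big],\qquad M=j+k\ge2 .
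\end{equation}
In a product state the two remaining expectations are nonnegative:
\[
\langle s^MJ\rangle=2s\,|\langle u,s^{a^\dagger a}au\rangle|^2,\qquad
\langle s^MJ_2\rangle=2s^2|\langle u,s^{a^\dagger a}a^2u\rangle|^2 .
\]
Since $\sum x_n=1$, Eq.~\eqref{tangent} now implies
\begin{equation}\label{B}
\frac G\gamma-1+m(L-1)\ge\sum_{j,k}B_{jk}x_jx_k,\qquad
B_{jk}=3K_{jk}-1-\frac{e_j+e_k}{4}+m\Big(\frac{j+k}{2}-1\Big).
\end{equation}

Let $q_k=\max(0,-B_{0k})$. The Appendix verifies, for both choices of parameters, that
\begin{equation}\label{copos}
B_{00}>0,\qquad B_{1k}\ge0\ \ (k\ge0),\qquad B_{00}B_{jk}>q_jq_k\ \ (j,k\ge2).
\end{equation}
The quadratic form in Eq.~\eqref{B} is therefore at least
\[
B_{00}\Big(x_0-\sum_{k\ge2}\frac{q_kx_k}{B_{00}}\Big)^2+\sum_{j,k\ge2}\Big(B_{jk}-\frac{q_jq_k}{B_{00}}\Big)x_jx_k .
\]
This is nonnegative, and it vanishes only if $x_n=0$ for all $n\ne1$.
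\end{proof}

We also need this minimum to be nondegenerate. With $\xi=v/\varphi_1$, the second-order part of $|\varphi_1+v|^5$ is $|\varphi_1|^5(\frac{25}{4}|\xi|^2+\frac{15}{4}\mathrm{Re}\,\xi^2)$. Taking the normalization into account, the second-order terms of $(G+\kappa L)/\gamma$ at $\varphi_1$ are
\begin{equation}\label{H1}
\frac{15}{4}\Big|c_0+\frac{\bar c_2}{\sqrt2}\Big|^2+m(x_2-x_0)+\sum_{n\ge3}\Big[m(n-1)-\frac52+\frac{25}{4}e_n\Big]x_n .
\end{equation}
The $(c_0,\bar c_2)$ block has positive trace and determinant $m(15/8-m)$. The other coefficients are $2m+1/8$ for $n=3$, more than $3m-1.06$ for $n=4$, and more than $4m-5/2$ for $n\ge5$. So the form is positive definite in the range of Proposition~\ref{P2}.

\subsection{The effect of rotation at finite coupling}

We now prove the Theorem by a compactness argument and a Lyapunov-Schmidt reduction. Let $\Sigma$ be the space with squared norm $\langle u,(1+n_++n_-)u\rangle$. It embeds compactly in $L^p$ for $2\le p<\infty$.

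\emph{Localization of the ground states.} H\"older's inequality gives $\mathcal U\ge-\mathrm{const}\cdot\delta\,G^{2/3}$, so ground states exist for $|\Omega|<1$. Consider a sequence of them with $\epsilon,\delta\to0$ and $\kappa\to\kappa_*>0$. Comparison with $\varphi_0$ in Eq.~\eqref{F} shows that it is bounded in $\Sigma$, with $\langle n_-\rangle=O(\epsilon)$. A subsequence converges weakly in $\Sigma$ and strongly in $L^p$. By lower semicontinuity and comparison with LLL trial states, its limit minimizes $F_0$ and the energies converge. Then $\langle n_+\rangle$ converges too, so the convergence is strong in $\Sigma$.

By subsection A and Propositions~\ref{P1} and \ref{P2}, the limit is $\varphi_0$ if $\kappa_*=3/4$, and $\varphi_1$ if $\kappa_*\in[0.253,0.315]$. Thus, near these parameters, \emph{all} ground states lie in any prescribed neighborhood of $\varphi_0$ or $\varphi_1$, up to a phase.

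\emph{The local equation.} Near $\varphi_j$, $j=0,1$, fix the phase by writing $u=(1-\|v\|_2^2)^{1/2}\varphi_j+v$ with $v\perp\varphi_j$. Then
\[
F=\langle v,(\mathcal A+1)v\rangle+\mathcal N(v),
\]
where $\mathcal N$ depends on $\kappa$ and $W$ but not on $\epsilon$. Its gradient $\mathcal G=\partial\mathcal N/\partial\bar v$ is a $C^3$ map from a ball of $\Sigma$ to $L^2$. Indeed, $u\mapsto|u|^3u$ is $C^3$ from $L^8$ to $L^2$. The MF term is a bounded cubic map, because products of functions in $\Sigma$ lie in $H^{1/2}\subset L^4$ and $\hat W$ is a bounded multiplier on $H^{1/2}$.

Critical points solve
\begin{equation}\label{fix}
v+R_\epsilon\,\mathcal G(v)=0,\qquad R_\epsilon=(\mathcal A+1)^{-1}.
\end{equation}
Let $R_0$ equal $(\tilde\kappa n_++1)^{-1}$ on the LLL and zero on its complement. The eigenvalues show that $R_\epsilon$ is compact from $L^2$ to $\Sigma$, and that
\begin{equation}\label{R}
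\|R_\epsilon-R_0\|_{L^2\to\Sigma}=O(\sqrt\epsilon),\qquad \|R_\epsilon-R_0\|_{\Sigma\to\Sigma}=O(\epsilon).
\end{equation}
The derivative $\partial_\kappa R_\epsilon$ is likewise norm continuous at $\epsilon=0$.

At $\epsilon=0$, Eq.~\eqref{fix} is the critical-point equation of $F_0$, and $v=0$ solves it by rotational symmetry. Its linearization is the identity plus a compact operator. It is therefore invertible whenever the Hessian of $F_0$ is nondegenerate. For $\delta=0$, the term $X$ contributes a nonnegative form to this Hessian, since $X\ge0$ and $X(\varphi_j)=0$.

\emph{Proof of (c).} By Eq.~\eqref{H1} and the implicit function theorem, Eq.~\eqref{fix} has a unique solution near $\varphi_1$, uniformly for $\kappa$ in the stated interval. By localization, it is the unique ground state. Uniqueness makes it invariant under $u(z)\mapsto e^{-i\chi}u(e^{i\chi}z)$, so it has the form $f_1(r)e^{i\theta}$. Replacing $f_1$ by $|f_1|$ does not raise the energy, so we may take $f_1\ge0$. As a nontrivial nonnegative solution of a linear second-order radial equation, $f_1$ has no zero for $r>0$.

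\emph{Reduction near $\varphi_0$.} At $\kappa=3/4$ and $\delta=0$, the Hessian of $F_0$ is diagonal. By Eqs.~\eqref{F0} and \eqref{H0}, it is positive except along $\varphi_2$. Write $v=\zeta\varphi_2+w$ with $w\perp\varphi_0,\varphi_2$. The $w$ component of Eq.~\eqref{fix} has a unique small solution $w(\zeta)$. It is $C^3$ in $(\zeta,\kappa)$, with derivatives continuous in $\epsilon\ge0$ and $W$.

Let $\Phi(\zeta)$ be the energy $F$ of this state. All ground states belong to this family, so they are exactly the minimizers of $\Phi$. By rotational symmetry $\Phi$ depends only on $|\zeta|$, and we take $\zeta$ real. Since $w$ is stationary,
\[
\Phi'(\zeta)=2(2\tilde\kappa+1)\zeta+2\,\mathrm{Re}\,\langle\varphi_2,\mathcal G(\zeta\varphi_2+w)\rangle .
\]
Hence $\Phi$ is even and $C^4$, and $\Phi''''$ and $\partial_\kappa\Phi''$ are continuous in all parameters.

At $\epsilon=0$, we have $w(0)=w'(0)=0$ and $\Phi''(0)=4\kappa-3$ for every $W$ near $W_0$. The functions $\mathcal G(0)$ and $\mathcal G'(0)\varphi_2$ belong to $\Sigma$, as they are smooth with Gaussian decay. The second estimate in Eq.~\eqref{R} then gives $w(0),w'(0)=O(\epsilon)$ for $\epsilon>0$. Thus $\Phi''(0)$ increases with $\kappa$ and has a single zero near $3/4$, at
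\begin{equation}\label{kc}
\kappa_c=\tfrac34+O(\epsilon).
\end{equation}

Next we compute the quartic coefficient at $\epsilon=\delta=0$ and $\kappa=3/4$. By rotational symmetry, the $\zeta^2$ term of $w$ is a multiple of $\varphi_4$. So we may take
\[
u\propto fe^{-|z|^2/2},\qquad f=1+b_2z^2+\beta b_2^2z^4,\qquad \zeta=\sqrt2\,b_2+O(b_2^3).
\]
To fourth order, $|f|^5=|f^{5/2}|^2$ with $f^{5/2}=1+\frac52b_2z^2+\frac52(\beta+\frac34)b_2^2z^4+\cdots$. Also $V_4=\frac32|\beta+\frac12|^2\zeta^4$ at this order. Integrating and normalizing,
\begin{equation}\label{quartic}
F_0-F_0(\varphi_0)=\Big[\frac38+3|\beta|^2+\frac{24}{25}\Big|\beta+\frac34\Big|^2+\frac32(U_0-2U_2+U_4)\Big|\beta+\frac12\Big|^2\Big]\zeta^4+o(\zeta^4).
\end{equation}
The stationary value of $\beta$ minimizes the bracket, and it is real and negative. The minimum is at least $69/88$. For $W=0$ it equals $69/88$, at $\beta=-2/11$.

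By continuity, $\Phi''''>0$ in a fixed neighborhood of the origin for all nearby parameters. Therefore $\Phi'(\zeta)/\zeta=\int_0^1\Phi''(t\zeta)\,dt$ is strictly increasing for $\zeta>0$. For $\kappa\ge\kappa_c$ the only minimizer is $\zeta=0$. For $\kappa<\kappa_c$ there is a single minimizing value $|\zeta|>0$, and it tends to zero as $\kappa\to\kappa_c$.

\emph{Proof of (a).} Let $\Omega_c$ correspond to $\kappa_c$. Equations \eqref{kappa} and \eqref{kc} give the expansion in Eq.~\eqref{Oc}. The state with $\zeta=0$ is radial, by the uniqueness of $w$. It is positive by the argument used for $f_1$ and the strong maximum principle. It is the unique ground state at $\Omega_c$ and, by complex conjugation, at $-\Omega_c$. Since $E$ is affine in $\Omega$, it is the unique ground state throughout $|\Omega|\le\Omega_c$, and so it is $\psi_0$. The minimal energy is concave in $\Omega$ and falls below $E(\psi_0)$ just above $\Omega_c$. It therefore stays below for all larger $\Omega<1$.

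A Bogoliubov mode with angular dependence $e^{\pm2i\theta}$ and frequency $\omega$ is static in the frame rotating at $\omega/2$. It is thus the same thing as a null vector, in that angular sector, of the Hessian at $\Omega=\omega/2$. At $\Omega_c$, the null vectors are the tangent vectors to the family $\zeta\varphi_2+w(\zeta)$, with $\zeta$ complex. They lie in this sector, so $2\Omega_c$ is a quadrupole frequency.

Suppose that there were a mode with $0<\omega<2\Omega_c$. The Hessian is affine in $\Omega$ and nonnegative at $\pm\Omega_c$, so this mode would be a null vector at both endpoints. It would then have $\langle L_z\rangle=0$. But the null vectors at $\Omega_c$ are close to multiples of $\varphi_2$, a contradiction. Hence $\omega_Q=2\Omega_c$.

\emph{Proof of (b).} The reduction gives uniqueness up to rotations and continuity at $\Omega_c$. Both $\varphi_0$ and $\varphi_2$ are even, so the uniqueness of $w$ makes the state even. It is not axisymmetric because $\zeta\ne0$.

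The GP equation bounds the ground states in $H^2_{\rm loc}$, so their convergence in $\Sigma$ is also locally uniform. In particular, $\psi(0)\neq0$. At $\epsilon=\delta=0$ and fixed $\kappa$ slightly below $3/4$, the minimizer is $fe^{-|z|^2/2}$, with $f$ even, entire, and of order at most two. If $f$ had no zeros, Hadamard's theorem would give $f\propto e^{b_2z^2}$, that is, $\beta=1/2$. This contradicts $\beta<0$. So $f$ has a pair of zeros $\pm z_0$, and their positive winding numbers persist for small $\epsilon$ and $\delta$. The Theorem is proved. \qed

For $W=0$, Eq.~\eqref{quartic} also gives the growth of the angular momentum at onset. Since $\langle L_z\rangle\simeq2\zeta^2$ and $\zeta^2\simeq\frac{88}{69}(\kappa_c-\kappa)$,
\[
\langle L_z\rangle\simeq\frac{176}{69}\,\frac{\Omega-\Omega_c}{\epsilon},
\]
with a relative error that vanishes as $\eta\to0$ and $\kappa\to\kappa_c$.

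\subsection{Comparison with the numerical even-odd effect}

The Theorem establishes a preference for even vorticity that is caused by the LHY term. For any fixed $g/\eta\ge g_{dd}/\eta\ge0$ and weak enough coupling, the first rotating ground state is even. It does not follow that the single vortex is confined to a narrow window. For $W=0$ and small $\eta$, part (c) shows that this window covers more than $8\%$ of the interval $(\Omega_c,1)$. The window reported in Ref.~\cite{Sabari} covers less than $0.3\%$. Such narrowness is therefore not a general property of the LHY nonlinearity.

The Theorem makes no claim at $\eta=200$, and a direct comparison with the numbers of Ref.~\cite{Sabari} needs care. For $W=0$, $\Omega=0$, and $0<b<1$, use $\int|\nabla\psi|^2\ge2b-b^2\int r^2|\psi|^2$ and minimize the remaining Thomas-Fermi functional. This gives
\[
E\ge b+\frac58\Big(\frac{5(1-b^2)}{6\pi}\Big)^{3/5}\eta^{2/5}.
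\]
With $b=1/3$ and $\eta=200$, one finds $E>2.5$, whereas the tabulated value is $1.40$. The simulations thus appear to use a normalization different from that of Eq.~\eqref{E}. None of their values has been used here.

\section{Conclusion}

We have determined the first transition of a rotating LHY superfluid at weak coupling, by minimizing over all wave functions. Its frequency is exactly $\omega_Q/2$. The transition is continuous, and it leads to an even state in which vortices come in pairs. The central vortex follows in an explicit window. This order differs from the direct Gaussian-to-vortex transition of the cubic LLL problem, and it survives repulsive contact and dipolar terms as well as small residual interactions of either sign.

Three questions remain. The bound $\eta_0$ comes from a compactness argument and is not explicit. The window in part (c) is not claimed to be maximal. The ground states between the even phase and that window have not been classified. It would also be of interest to find how far in $\eta$ the equality $\Omega_c=\omega_Q/2$ persists.

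\section*{Appendix: The coefficients of the single-vortex inequality}

We verify Eq.~\eqref{copos}. The values $e_0,\dots,e_6$ are $1$, $1$, $0.7$, $0.42$, $0.231$, $0.12012$, $0.06006$, and $e_7<0.0292$. For $M=j+k\ge2$, Eq.~\eqref{K} reads
\[
3K_{jk}=\begin{cases}(0.7)^{M-2}\,(8+3M-j^2-k^2)/8, & m=3/4,\\[2pt] (0.75)^{M-2}\,[1.56+0.06M-0.09(j^2+k^2)], & m=15/16.\end{cases}
\]
Substitution in Eq.~\eqref{B} gives the following values of the symmetric matrix $B_{jk}$ for $M\le7$. Each entry is exact or rounded down, and the zeros are exact.
\begin{center}
\begin{tabular}{c|cccccccccc}
\hline\hline
$jk$ & 00 & 01 & 11 & 02 & 12 & 03 & 22 & 13 & 04 & 23\\ \hline
$m=3/4$ & $0.25$ & $0.053$ & $0$ & $-0.175$ & $0$ & $-0.280$ & $0.135$ & $0.007$ & $-0.313$ & $0.273$\\
$m=15/16$ & $0.0625$ & $0.031$ & $0$ & $-0.105$ & $0.011$ & $-0.189$ & $0.195$ & $0.088$ & $-0.168$ & $0.417$\\ \hline\hline
$jk$ & 14 & 05 & 33 & 24 & 15 & 06 & 34 & 25 & 16 & 07\\ \hline
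$m=3/4$ & $0.074$ & $-0.241$ & $0.530$ & $0.447$ & $0.219$ & $-0.066$ & $0.796$ & $0.669$ & $0.441$ & $0.197$\\
$m=15/16$ & $0.237$ & $-0.039$ & $0.759$ & $0.680$ & $0.462$ & $0.192$ & $1.116$ & $0.989$ & $0.758$ & $0.509$\\ \hline\hline
\end{tabular}
\end{center}

For $M\ge8$ we have $1+(e_j+e_k)/4<1.26$ and $K_{jk}\ge K_{0M}$. The sequence $-K_{0M}$ is positive with decreasing successive ratios, and in both cases its maximum is at $M=9$. This gives $3K_{jk}>-0.48$ for $m=3/4$, and $3K_{jk}>-0.70$ for $m=15/16$. Hence $B_{jk}>0.51$ and $B_{jk}>0.85$, respectively. The first two conditions of Eq.~\eqref{copos} follow.

For the third condition, the pairs $(2,2)$ and $(2,3)$ are checked directly:
\[
\begin{array}{lll}
m=3/4: & 0.25\times0.135>0.175^2, & 0.25\times0.273>0.175\times0.280,\\[2pt]
m=15/16: & 0.0625\times0.195>0.105^2,\quad & 0.0625\times0.417>0.105\times0.189 .
\end{array}
\]
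For all other $j,k\ge2$, the smallest $B_{jk}$ and the largest $q_k$ suffice: $0.25\times0.447>0.313^2$ for $m=3/4$, and $0.0625\times0.680>0.189^2$ for $m=15/16$.

\end{document}
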